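# The giant and the fragment of random subcomplexes of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ consist of the $(k-1)$-skeleton of the $n$-cube, together with each $k$-face independently with probability $p$. For graphs ($k=1$), classical theorems show that a giant component appears at $p=1/n$ and that connectivity sets in at $p=1/2$. Kahle, Paquette and Roldán extended the second result to $k=2$.

We extend both results to every $k$. Over $\mathbb Q$, a giant appears discontinuously at $p=c_k/n$ for an explicit constant $c_k$, and we find its size. Over $\mathbb Z$, for all $p\ge C/n$ the group $H_{k-1}(Y)$ is a direct sum of groups carried by clusters of $O(1/p)$ faces, and it vanishes exactly when the last isolated $(k-1)$-face is covered. For $k\ge3$, its torsion disappears at $p=1-2^{-1/5}$.

## 1 Introduction

The faces of the cube $Q=[0,1]^n$ correspond to the words in $\{0,1,*\}^n$, the dimension of a face being its number of stars. Fix $k$. We call the $k$-faces *plaquettes* and the $(k-1)$-faces *ridges*, and write $f=2^{n-k+1}\binom n{k-1}$ for the number of ridges. The random complex $Y=Y_p$ contains every face of dimension less than $k$, and contains each plaquette independently with probability $p$. We put $q=1-p$, and write *whp* for "with probability tending to 1 as $n\to\infty$".

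When $k=1$, this is a random subgraph of the hypercube. Burtin [4] and Erdős and Spencer [6] located its connectivity threshold at $p=1/2$, and Bollobás [2] proved a hitting time version. Ajtai, Komlós and Szemerédi [1] showed that a giant component emerges at $p=1/n$; see also [3]. For fixed $p<1/2$, McDiarmid, Scott and Withers [16] gave a detailed description of the *fragment*, the part of the graph outside the giant.

For random simplicial complexes, both transitions have been studied in all dimensions. Linial and Meshulam [12] and Meshulam and Wallach [17] found the threshold for homological connectivity with finite coefficients, and the integer case was settled in [9, 15, 18]. Linial and Peled [13] found the analogue of the giant component transition.

Much less is known in the cube. The closest earlier work is by Kahle, Paquette and Roldán [11], who studied the fundamental group of $Y$ for $k=2$ and constant $p$. They proved that for $p>1-2^{-1/2}$ it is whp free, with one generator for each edge lying in no square, and deduced the threshold $1/2$ and a hitting time theorem. To our knowledge, two basic problems have remained open: the threshold for homological connectivity when $k\ge3$, and the emergence of a giant when $k\ge2$. We solve both. From now on $k\ge2$.

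Call a set of ridges *coherent* if every rational $(k-1)$-cycle supported on it is a boundary in $Y$, and let $L$ be the largest size of a coherent set. For a graph, with reduced homology, $L$ would be exactly the size of the largest component. A set supporting no non-zero cycle has only $O(f/n)$ ridges, so a coherent set of positive density is not coherent vacuously.

Let $x_k$ be the unique root in $(0,1)$ of $2kx+(2k-(2k-1)x)\ln(1-x)=0$, and put
$$c_k=-\ln(1-x_k)/x_k^{2k-1}.$$
This is the Linial–Peled constant for simplicial complexes of dimension $2k-1$. For $c>c_k$, let $\theta=\theta(c)$ be the largest root of $\theta=1-e^{-c\theta^{2k-1}}$.

**Theorem 1.** *Let $p=c/n$ with $c>0$ fixed.*

*(a) If $c<c_k$, then $L/f\to0$ in probability.*

*(b) If $c>c_k$, then $L/f\to\theta(c)$ in probability.*

Since $\theta(c)>x_k$, the transition is discontinuous, unlike that for graphs. For example, when $k=2$ the density jumps from 0 to about $0.97$ at $c_2\approx3.907$.

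The second theorem describes the fragment, and holds over $\mathbb Z$. A set $S$ of ridges is *closed* if no plaquette of $Y$ has exactly one ridge in $S$. Join two ridges of $S$ when they lie in a common plaquette of $Y$, and call the resulting components the *clusters* of $S$. For a set $K$ of ridges, let $\Lambda(K)$ be the quotient of $\mathbb Z^K$ by the restrictions to $K$ of the boundaries of the plaquettes of $Y$.

**Theorem 2.** *There is a constant $C=C(k)$ with the following property. For $C/n\le p<1$ there is a random set $S$ of ridges, with $\mathbb E|S|\le2e^{-np/3}f$, such that the following hold with probability $1-e^{-\Omega(n)}$.*

*(a) The set $S$ is closed, and restricting cycles to $S$ induces an isomorphism*
$$H_{k-1}(Y;\mathbb Z)\cong\bigoplus_{K\text{ a cluster of }S}\Lambda(K).$$
*In particular, every integer $(k-1)$-cycle avoiding $S$ is a boundary in $Y$.*

*(b) Every cluster has fewer than $3/p$ ridges.*

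*(c) If $p$ is fixed, every cluster has at most $m_p=\lfloor1/\log_2(1/q)\rfloor$ ridges.*

The number $m_p$ is also the size of the second largest component in the graph case (see [16]).

Next we turn to homological connectivity. A ridge is *isolated* if it lies in no plaquette of $Y$. Let $X_p$ be the number of isolated ridges. Couple the complexes $Y_p$ by giving the plaquettes independent uniform arrival times in $[0,1]$.

**Theorem 3.**

*(a) Fix $p_0>1-2^{-1/2}$. Then whp $H_{k-1}(Y_p;\mathbb Z)\cong\mathbb Z^{X_p}$ for all $p\ge p_0$ simultaneously.*

*(b) Whp $H_{k-1}(Y_p;\mathbb Z)$ becomes zero at exactly the time when $X_p$ does.*

*(c) If $p=\frac12+\frac{(k-1)\ln n+x}{2n}$ with $x$ fixed, then*
$$\mathbb P\big(H_{k-1}(Y_p;\mathbb Z)=0\big)\to\exp\big(-e^{-x}/(k-1)!\big).$$

The case $k=2$ is due to [11]. For $k\ge3$ the complex $Y$ is simply connected. By the Hurewicz theorem, the time in (b) is therefore also the time at which $Y$ becomes $(k-1)$-connected, and so homotopy equivalent to a wedge of $k$-spheres.

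Finally, we locate the point at which torsion disappears.

**Theorem 4.** *Let $k\ge3$, and fix $0<p<1$.*

*(a) If $p>1-2^{-1/5}$, then whp $H_{k-1}(Y;\mathbb Z)$ is torsion-free.*

*(b) If $p<1-2^{-1/5}$, then whp it has a direct summand $\mathbb Z/2$.*

**The method**

Our starting point is the argument in Section 4 of [16], where a vertex of high degree is called good. With failure probability small enough for a union bound over the whole cube, every vertex has a good neighbour and nearby good vertices are joined. Any path in the cube can then be replaced by a path in the random graph that follows it through good vertices. Hence all good vertices lie in one component, and a count of trees shows that the other components are small.

We carry this out for chains of any dimension. When $p$ has order $1/n$, degrees no longer certify goodness, so we use the shadow of [13] instead. The rational (or integer) *shadow* of $Y$ is the set of plaquettes $\sigma$ of $Q$ for which $\partial\sigma$ is a rational (or integer) boundary in $Y$. The independence needed for the union bound comes from parallel subcubes.

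Several related ideas have appeared elsewhere. Squares are moved across 3-cubes in [11], a cube is re-embedded in a faulty cube in [8], and bad faces are defined by downward recursion in [7].

**Notation**

For a face $F$, let $D(F)$ be the set of positions of its stars. For $I\subseteq[n]$, let $F\times I$ be the face obtained by putting a star in every position of $I$. For $a\notin D(F)$, write $F\times a$ for $F\times\{a\}$, and let $t_aF$ be the parallel face obtained by changing the bit in position $a$. A 0-cycle means a 0-chain whose coefficients sum to zero. Implied constants may depend on $k$, and $n$ is always large.

**Plan of the paper**

Section 2 collects facts about the cube and about integer matrices. Section 3 proves the deterministic filling lemma. Section 4 identifies the rational shadow, and Section 5 combines these results to prove Theorem 1. Theorem 2 is proved in Section 6, independently of Sections 3–5. Theorems 3 and 4 are deduced in Section 7, and Section 8 lists some remaining questions.

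## 2 Preliminary results

### 2.1 Preliminary results on the cube

Each ridge lies in $n-k+1$ plaquettes, and each plaquette has $2k$ ridges. Two distinct ridges lie in at most one common plaquette. There are $O(f/n)$ faces of dimension $k-2$. An $m$-face has $3^m$ faces, and every cycle in it is a boundary in it.

Suppose that no face of a chain $z$ has a star in position $a$. We always orient $F\times a$ as the product of the segment from $F$ to $t_aF$ with $F$. Extending linearly, we have
$$\partial(z\times a)=t_az-z-(\partial z)\times a,\tag{1}$$
where the last term is absent for 0-chains. In particular, if $z=\partial w$ for a chain $w$ in a face $W$, and $a\notin D(W)$, then
$$z=\partial\,(t_aw-z\times a).\tag{2}$$

The first lemma turns a small constant failure probability into a statement valid everywhere in the cube.

**Lemma 5.** *Let $A,B$ partition $[n]$, and let $0<\beta,\eta<1$. Let $N$ be a random set of plaquettes such that each event $\{\sigma\in N\}$ has probability at most $\eta$ and depends only on $Y\cap(\sigma\times B)$. Then, with probability at least $1-(6\eta^\beta)^n$, every plaquette $\sigma$ has $t_a\sigma\in N$ for at most $\beta n$ values $a\in A\setminus D(\sigma)$.*

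*Proof.* For fixed $\sigma$, the faces $(t_a\sigma)\times B$ with $a\in A\setminus D(\sigma)$ are pairwise disjoint. So the events $\{t_a\sigma\in N\}$ are independent, and more than $\beta n$ of them occur with probability at most $2^n\eta^{\beta n}$. There are at most $3^n$ plaquettes. ∎

The *boundary matrix* of a complex has a row for each plaquette and a column for each ridge, with the incidence signs as entries. The next lemma is needed only for Theorem 4.

**Lemma 6.** *Every minor of order at most 4 of the boundary matrix of $Q$ is $0$ or $\pm1$.*

*Proof.* Take a smallest offending square submatrix, of order $s\le4$. By Camion's theorem [5], a minimal $\{0,\pm1\}$-matrix that is not totally unimodular has an even number of non-zero entries in each row and column. Our matrix has no zero row or column, and no $2\times2$ submatrix with four non-zero entries. Hence every row and column has exactly two non-zero entries. It follows that $s\in\{3,4\}$, and that the ridges can be ordered cyclically so that consecutive ones span the $s$ plaquettes.

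Consecutive ridges differ in one position if they are opposite in their plaquette, and in two positions otherwise. Let $m$ be the number of positions in which the ridges do not all agree. Each such position changes at least twice around the cycle. Thus $m\le4$, and if $m=4$ then no two consecutive ridges are opposite.

Deleting all other positions changes the matrix only by signs of rows and columns. We may therefore regard the ridges as $j$-faces of the $m$-cube, where $j\le m-2$ because there is more than one plaquette. There are three cases.

- If $j=0$, each row has one entry $1$ and one entry $-1$.
- If $j=m-2$, orient the plaquettes as parts of the boundary of the $m$-cube. Then each column has one entry $1$ and one entry $-1$.
- Otherwise $j=1$ and $m=4$. Direct each edge from its even end to its odd end. Adjacent edges of a square then have opposite signs in its boundary, so each row has one entry $1$ and one entry $-1$.

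In each case the determinant is zero, a contradiction. ∎

### 2.2 Preliminary results on integer matrices

The following lemma is a version of the rank and torsion arguments in [9, 15].

**Lemma 7.** *Take a finite list of vectors in $\mathbb Z^h$, each of length at most $\sqrt{2k}$, and select each independently with probability $p$. Let $Z$ count the listed vectors outside the group generated by the selected ones. Then $\mathbb EZ\le kh/p$, and $\mathbb P(Z\ge u)\le e^{-pu/8}$ whenever $pu\ge2kh$.*

*Proof.* Go through the list in order, calling a vector *active* if it is outside the lattice generated by the vectors selected before it. Then $Z$ is at most the number of active vectors.

Selecting an active vector has one of two effects. Either it raises the rank of the lattice and multiplies its covolume by at most $\sqrt{2k}$, or it keeps the rank and divides the covolume by at least 2. The covolume starts at 1 and is never less than 1. So at most $h+h\log_2\sqrt{2k}\le kh$ active vectors are selected.

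Given the past, each active vector is selected with probability $p$. Hence $p\,\mathbb EZ\le kh$ and $\mathbb P(Z\ge u)\le\mathbb P(\mathrm{Bin}(\lceil u\rceil,p)\le kh)$. Chernoff's inequality finishes the proof. ∎

The *incidence graph* of a matrix joins a row to a column when their common entry is non-zero. Let $T_c$ be the following random tree. The root is a column, each column has an independent $\mathrm{Po}(c)$ number of rows as children, and each row has $2k-1$ columns as children.

Consider a sequence of random $\{0,\pm1\}$-matrices with $2k$ non-zero entries per row and non-random numbers of columns. It has *limit $T_c$* if, for each fixed radius, the ball about a uniformly random column converges in distribution to the corresponding ball in $T_c$. The next lemma is Lück's approximation argument [14].

**Lemma 8.** *If two such sequences have limit $T_c$, then their expected rational ranks per column differ by $o(1)$.*

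*Proof.* Let $M$ be one of the matrices, with $h$ columns. Replace by zero every column with more than $\Delta$ non-zero entries. This changes the expected rank per column by at most $\mathbb P(\mathrm{Po}(c)>\Delta)+o(1)$.

Now the eigenvalues of $M^{\mathsf T}M$ lie in $[0,\kappa]$, where $\kappa=2k\Delta$. The product of the non-zero ones is a positive integer. So for $0<x<1$, at most $h\ln\kappa/\ln(1/x)$ of them lie in $(0,x]$, and
$$0\le\frac{\operatorname{tr}(I-M^{\mathsf T}M/\kappa)^j-\dim\ker M}{h}\le\frac{\ln\kappa}{\ln(1/x)}+(1-x/\kappa)^j.$$

Each diagonal entry in the trace lies in $[0,1]$ and is determined by the signed ball of radius $2j+2$ about its column. When that ball is a tree the signs are irrelevant, since they can be removed by rescaling rows and columns. The expected normalised traces for the two sequences therefore have the same limit. Choose $\Delta$ large, then $x$ small, then $j$ large. ∎

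## 3 Cycles on good faces can be filled

Put $m=k+3^k$ and $\varepsilon=3^{-m-1}$. Suppose that we are given $A\subseteq[n]$ and a set $N$ of plaquettes. Call the plaquettes in $N$ *bad*. For $j=k-1,\dots,0$ in turn, call a $j$-face $F$ *bad* if $F\times a$ is bad for more than $\varepsilon|A|$ values $a\in A\setminus D(F)$. All other faces of dimension at most $k$ are *good*. Let $G$ be the set of ridges all of whose faces, including the ridge itself, are good.

By induction, a bad $j$-face $F$ satisfies
$$\#\{(a_1,\dots,a_{k-j})\in A^{k-j}:F\times\{a_1,\dots,a_{k-j}\}\in N\}\ge(\varepsilon|A|)^{k-j}.\tag{3}$$

**Lemma 9.** *Let $|A|$ be sufficiently large in terms of $k$. Suppose that each plaquette $\sigma$ has $t_a\sigma\in N$ for at most $\varepsilon^{k+2}|A|$ values $a\in A\setminus D(\sigma)$. Then every $(k-1)$-cycle supported on $G$, integer or rational, is the boundary of a chain avoiding $N$.*

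*Proof.* We first show that, for every $j$-face $F$ with $j\le k$,
$$t_aF\text{ is bad for at most }\varepsilon|A|\text{ values }a\in A\setminus D(F).\tag{4}$$
Otherwise (3) gives at least $(\varepsilon|A|)^{k-j+1}$ tuples $(a,a_1,\dots,a_{k-j})$ with $(t_aF)\times I\in N$, where $I=\{a_1,\dots,a_{k-j}\}$. At most $k|A|^{k-j}$ of them have $a\in I$. For the others, $(t_aF)\times I=t_a(F\times I)$, so by hypothesis there are at most $\varepsilon^{k+2}|A|^{k-j+1}$ of them. This is a contradiction when $|A|$ is large.

We now construct an integer chain map $P$ on the $k$-skeleton of $Q$, by induction on dimension, such that each $PF$ is a combination of good faces. Some faces $F$ will be assigned a direction $a(F)$. The chain $PF$ will lie in the face obtained from $F$ by putting stars in the directions assigned to $F$ and to its faces. That face has dimension at most $m$.

If all faces of $F$, including $F$, are good, put $PF=F$. If $F$ is a bad vertex, use (4) to choose $a(F)$ with $t_{a(F)}F$ good, and let $PF$ be that vertex.

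In the remaining case $F$ has dimension $j\ge1$. Let $W$ be obtained from $F$ by putting stars in the directions assigned to its proper faces. Then $z=P\partial F$ is a cycle in $W$ supported on good $(j-1)$-faces. Write $z=\partial w$ with $w$ in $W$. Choose $a=a(F)\in A\setminus D(W)$ so that

- $t_aE$ is good for every $j$-face $E$ of $W$, and
- $E\times a$ is good for every face $E$ in the support of $z$.

By (4) and the definition of goodness, at most $m+2\cdot3^m\varepsilon|A|<|A|$ directions are excluded. Put $PF=t_aw-z\times a$. This chain uses only good faces, and $\partial PF=P\partial F$ by (2). The construction is complete.

Finally, let $z$ be a cycle supported on $G$, and write $z=\partial w$ in $Q$. Then $z=Pz=\partial Pw$, and $Pw$ avoids $N$. ∎

## 4 The rational shadow

In this section we show that, above $c_k$, membership of the shadow is almost determined by local information. Balls are taken in the incidence graph of the boundary matrix of $Y$.

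**Lemma 10.** *Let $np\to c$, and fix $r$ and $s$. For any $s$ distinct ridges, the balls of radius $2r$ about them are whp disjoint trees. They converge jointly in distribution to independent copies of the ball of radius $2r$ in $T_c$, uniformly in the choice of ridges.*

*Proof.* Explore the balls breadth first. Suppose that $h$ ridges have been found and that we are processing $\tau$. At most $h$ plaquettes contain both $\tau$ and another ridge already found. The probability that an untested one of these is present is $O(h/n)$. The other $n-O(h)$ plaquettes containing $\tau$ are untested. The number of them present is asymptotically $\mathrm{Po}(c)$, and each contributes $2k-1$ new ridges, all distinct. The total number of ridges found is bounded in probability, so the result follows. ∎

Put $\ell=2k-1$. The Linial–Meshulam complex has the full $(\ell-1)$-skeleton of the simplex on $n$ vertices, and each $\ell$-simplex independently with probability $c/n$. The same exploration shows that its top boundary matrix has limit $T_c$. Linial and Peled [13] proved that its $\ell$th real Betti number, divided by $\binom n\ell$, converges in probability to
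$$b(c)=\begin{cases}0&\text{if }c<c_k,\\ c\theta^\ell(1-\theta)+\frac c{2k}\theta^{2k}-\theta&\text{if }c>c_k.\end{cases}$$
Its number of $\ell$-simplices is whp $(\frac c{2k}+o(1))\binom n\ell$.

Let $\rho_n(c)$ be the expected rank of the boundary matrix of $Y_{c/n}$, divided by $f$. By Lemmas 8 and 10, for $c\ne c_k$,
$$\rho_n(c)\to\rho(c):=\frac c{2k}-b(c).\tag{5}$$

The function $-\ln(1-x)/x^\ell$ is strictly convex on $(0,1)$, as its power series shows, and it takes the value $c_k$ at $x_k$. Hence $\theta(c)$ is smooth and exceeds $x_k$ for $c>c_k$. In that range, $b(c)$ is the value at $x=\theta$ of
$$cx^\ell-\frac{c\ell}{2k}x^{2k}-1+e^{-cx^\ell},$$
and the derivative of this expression in $x$ vanishes there. Differentiating in $c$ gives
$$1-2k\rho'(c)=\begin{cases}0&\text{if }c<c_k,\\ \theta(c)^{2k}&\text{if }c>c_k.\end{cases}\tag{6}$$

In a rooted incidence tree, call every ridge *$0$-alive*. Call a ridge *$(i+1)$-alive* if it has a child plaquette all of whose children are $i$-alive. A ridge of $Y$ is *$r$-marked* if its ball of radius $2r$ is a tree whose root is $r$-alive. The corresponding probabilities $\theta_r$ in $T_c$ satisfy
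$$\theta_0=1,\qquad\theta_{r+1}=1-e^{-c\theta_r^\ell},$$
so they decrease to $\theta(c)$ when $c>c_k$.

**Lemma 11.** *Let $np\to c>c_k$, and fix $r\ge1$. For any plaquette $\sigma$, the probability that all its ridges are $r$-marked but $\sigma$ is outside the rational shadow tends to $\theta_r^{2k}-\theta^{2k}$.*

*Proof.* First let $p=c/n$. Differentiating the expected rank, and using the symmetry between plaquettes, gives
$$\rho_n'(c)=\frac{n-k+1}{2kn}\,\mathbb P(\sigma\text{ is outside the shadow of }Y\setminus\{\sigma\}).$$
Thus $\rho_n$ is concave, and so (5) implies $\rho_n'(c)\to\rho'(c)$. By (6), the probability that $\sigma$ is in the shadow of $Y$ tends to $\theta^{2k}$. By monotonicity in $p$ and continuity of $\theta$, the same holds whenever $np\to c$.

By Lemma 10, all ridges of $\sigma$ are $r$-marked with probability $\theta_r^{2k}+o(1)$. It remains to show that, outside an event of probability $o(1)$, they are all $r$-marked whenever $\sigma$ is in the shadow.

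Suppose that their balls of radius $2r$ are disjoint trees, and that $\partial\sigma=\partial w$ for a chain $w$ in $Y$. Every ridge of $\sigma$ lies in a plaquette of $w$. Any other ridge lying in one plaquette of $w$ must lie in a second. By induction on $i$, a ridge at depth $2(r-i)$ is therefore $i$-alive if it is a root or its parent is in the support of $w$. Take $i=r$. ∎

## 5 The giant: proof of Theorem 1

A positive proportion of plaquettes lie outside the shadow, so we cannot simply take these as the set $N$ in Lemma 9. We first divert boundaries around the unmarked ridges.

**Lemma 12.** *Let $p=c/n$, and fix $\alpha,\eta>0$ with $c'=(1-\alpha)c>c_k$. Let $A,B$ partition $[n]$, with $|A|=\lceil\alpha n\rceil$. For large $n$ there are a random set $U$ of ridges and a random linear map $R$ on $(k-1)$-chains with the following properties.*

*(a) Each ridge belongs to $U$ with probability at least $\theta(c')-\eta$, and $R\tau=\tau$ for all $\tau\in U$.*

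*(b) For each plaquette $\sigma$, the chain $R\partial\sigma$ is a cycle in $\sigma\times B$ determined by $Y\cap(\sigma\times B)$. With probability at least $1-\eta$, it is a rational boundary in $Y\cap(\sigma\times B)$.*

*Proof.* In this proof, $\theta$ and $\theta_r$ refer to $c'$. We shall choose disjoint sets $B_1,B_2\subseteq B$ of constant size, and then a constant $r$.

Let $U$ be the set of ridges $\tau$ that are $r$-marked in $Y\cap(\tau\times B)$. For $\tau\notin U$, look for the least $b\in B_1\setminus D(\tau)$ such that all other ridges of $\tau\times b$ are in $U$. If there is one, put $R\tau=\tau+\partial(\tau\times b)$; by (1), this chain is supported on $U$. For all other ridges put $R\tau=\tau$.

Part (a) follows from Lemma 10. Also $\partial R\tau=\partial\tau$, and $R\tau$ lies in $\tau\times B$ and is determined by $Y\cap(\tau\times B)$. This proves the first sentence of (b).

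Fix $\sigma$. Put $W_1=\sigma\times B_1$, $W_2=W_1\times B_2$ and $Y'=Y\cap(\sigma\times B)$. Lemmas 10 and 11 apply to $Y'$ with parameter $c'$.

Let $\tau$ be a ridge of $W_2$. Each ridge of $\tau\times B$ lies in at most $k$ plaquettes of $\sigma\times B$ that are not in $\tau\times B$. So whp the ball of radius $2r$ about $\tau$ is the same in $Y'$ as in $Y\cap(\tau\times B)$. Thus whp the ridges of $W_2$ in $U$ are exactly those that are $r$-marked in $Y'$. In particular, the events $\{\tau\in U\}$ for ridges of $W_2$ are asymptotically independent, each with limiting probability $\theta_r\ge\theta$.

We make three choices in turn, so that each of the following events fails with probability at most $\eta/4+o(1)$.

1. *The cycle $z=R\partial\sigma$ is supported on $U$.* The plaquettes $\tau\times b$ share no ridge other than $\tau$, so the failure probability is at most $2k(1-\theta^{2k-1})^{|B_1|-k}+o(1)$. Choose $|B_1|$ large.

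2. *For some $b\in B_2\setminus D(\sigma)$, all ridges of $W_1\times b$ not in $W_1$ belong to $U$.* Different values of $b$ involve disjoint sets of at most $3^{k+|B_1|+1}$ ridges. Choose $|B_2|$ large.

3. *Every plaquette of $W_2$ with all its ridges in $U$ is in the rational shadow of $Y'$.* By Lemma 11, the failure probability is at most $3^{k+|B_1|+|B_2|}(\theta_r^{2k}-\theta^{2k})+o(1)$. The first two choices did not depend on $r$, so we may now choose $r$ large.

Suppose that all three events hold. The cycle $z$ lies in $W_1$, so $z=\partial w$ for some $w$ in $W_1$. By (2), $z=\partial(t_bw-z\times b)$. By the first two events, every plaquette of this chain has all its ridges in $U$. By the third, $z$ is a rational boundary in $Y'$. ∎

*Proof of Theorem 1.* Write $\gamma=L/f$. We start with the lower bound for $c>c_k$.

Choose $\alpha>0$ with $c'=(1-\alpha)c>c_k$. Put $\beta=\varepsilon^{k+2}\alpha$, with $\varepsilon$ as in Section 3, and take $\eta>0$ with $6\eta^\beta<1$. Apply Lemma 12, and let $N$ be the set of plaquettes $\sigma$ for which $R\partial\sigma$ is not a rational boundary in $Y\cap(\sigma\times B)$. By Lemma 5, whp $N$ satisfies the hypothesis of Lemma 9.

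When it does, $G\cap U$ is coherent. Indeed, a cycle $z$ supported on this set can be written as $\sum_{\sigma\notin N}w_\sigma\partial\sigma$, and then
$$z=Rz=\sum_{\sigma\notin N}w_\sigma R\partial\sigma$$
is a boundary in $Y$.

By (3) and Markov's inequality, each face is bad with probability at most $\eta\varepsilon^{-k}$. Hence
$$\mathbb E\gamma\ge\theta(c')-\eta-3^k\eta\varepsilon^{-k}-o(1).$$
Letting $\eta\to0$ and then $\alpha\to0$, we obtain
$$\liminf\mathbb E\gamma\ge\theta(c).\tag{7}$$

For the upper bound, let $c\ne c_k$, and let $K$ be a largest coherent set. The cycles supported on $K$ have codimension $O(f/n)$ in $\mathbb Q^K$, and they lie in the row space of the boundary matrix of $Y$. So adding all of $\mathbb Q^K$ to that row space raises its dimension by only $O(f/n)$.

Fix a small $\delta>0$. Append $\lfloor\delta f/(2k)\rfloor$ independent random rows to the matrix, each having ones in $2k$ distinct uniformly chosen columns. A column meets asymptotically $\mathrm{Po}(\delta)$ of these rows, and in a bounded exploration their other columns are whp new. Thus, as in Lemma 10, the enlarged matrix has limit $T_{c+\delta}$. By Lemma 8 and (5), the expected increase in rank is
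$$(\rho(c+\delta)-\rho(c)+o(1))f.$$

On the other hand, given $Y$, each new row lies in $\mathbb Q^K$ with probability $\gamma^{2k}+o(1)$. All such rows together contribute $O(f/n)$ to the rank. Therefore
$$\rho(c+\delta)-\rho(c)\le\frac\delta{2k}\big(1-\limsup\mathbb E\gamma^{2k}\big).$$
Letting $\delta\to0$ gives $\limsup\mathbb E\gamma^{2k}\le1-2k\rho'(c)$.

By (6), this proves part (a). For $c>c_k$ it gives $\limsup\mathbb E\gamma^2\le\theta^2$, by Jensen's inequality. Together with (7), this shows that $\mathbb E(\gamma-\theta)^2\to0$, which proves part (b). ∎

## 6 The fragment has no large clusters: proof of Theorem 2

All coefficients in this section are integers. Call a set $S$ of ridges *thin* if every ridge $\tau$ of $Q$ lies in at least $n/2$ plaquettes of $Q$ that have no ridge in $S\setminus\{\tau\}$. Subsets of thin sets are thin. We first find a thin set carrying all the homology, and then count trees.

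**Lemma 13.** *Let $C$ be sufficiently large and $p\ge C/n$. With probability $1-e^{-\Omega(n)}$ there is a homomorphism $g$ from the $(k-1)$-chains of $Q$ to $H_{k-1}(Y;\mathbb Z)$ that sends each cycle to its class, and for which $S=\{\tau:g(\tau)\ne0\}$ is thin.*

*Proof.* Let $\beta>0$ be small in terms of $k$, and let $C$ be large in terms of $\beta$. The constants implied by $O(\cdot)$ in this proof depend only on $k$.

Write $Y$ as the union of independent copies $Y^0,\dots,Y^{k-1}$ of $Y_{p'}$, where $p'=1-q^{1/k}\ge p/k$. For a $k$-chain $w$ of $Q$, let $\psi_j(w)$ be the class of $\partial w$ in $H_{k-1}(Y^0\cup\dots\cup Y^j)$. Each $\psi_j$ vanishes on boundaries of $(k+1)$-faces. Let $N_j$ be the set of plaquettes on which $\psi_j$ is non-zero, so that $N_0\supseteq N_1\supseteq\cdots$.

*Step 1: parallel plaquettes.* Apply Lemma 7 to the boundaries of the plaquettes of an $h$-face $W$. By symmetry, a given plaquette of $W$ is outside the integer shadow of $Y^0\cap W$ with probability at most
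$$\frac{2k^2}{(h-k+1)p'}.$$
For $h\ge\lfloor n/2\rfloor$, this is at most $5k^3/C$.

Split $[n]$ into two nearly equal parts $A,B$. Apply Lemma 5 to the set of plaquettes $\sigma$ outside the integer shadow of $Y^0\cap(\sigma\times B)$; this set contains $N_0$. Then do the same with $A$ and $B$ exchanged. With probability $1-e^{-\Omega(n)}$,
$$\text{each plaquette }\sigma\text{ has }t_a\sigma\in N_0\text{ for at most }2\beta n\text{ values }a\notin D(\sigma).\tag{8}$$

*Step 2: faces of low dimension.* We show by induction on $j=0,\dots,k-2$ that, with probability $1-e^{-\Omega(n)}$,
$$\text{each }j\text{-face lies in }O(\beta n^{k-j})\text{ plaquettes of }N_{j+1}.\tag{9}$$

Let $F$ be a $j$-face, where for the moment we also allow $j=k-1$, and put $r=k-j$. Condition on $Y^0,\dots,Y^j$. Assume (8), and if $j\ge1$ assume (9) for $j-1$.

Call an $(r+1)$-set $J\subseteq[n]\setminus D(F)$ *clean* if every plaquette of $F\times J$ that does not contain $F$ is outside $N_j$. These plaquettes are of two kinds: $t_a(F\times(J\setminus\{a\}))$ with $a\in J$, and $F'\times J$ with $F'$ a $(j-1)$-face of $F$. By our assumptions, all but $O(\beta n^{r+1})$ sets $J$ are clean.

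By averaging, we can fix $a\notin D(F)$ such that $I\cup\{a\}$ is a clean $(r+1)$-set for all but $O(\beta n^r)$ of the $r$-sets $I\subseteq[n]\setminus D(F)$. For each such $I$, applying $\psi_j$ to the boundary of $F\times(I\cup\{a\})$ gives
$$\psi_j(F\times I)=\sum_{i\in I}\pm\,\psi_j\big(F\times((I\setminus\{i\})\cup\{a\})\big).\tag{10}$$
The same identity then holds for $\psi_{j'}$ whenever $j'>j$.

Now suppose that $r\ge2$. Record the signs in (10) as an integer vector $v_I$, with coordinates indexed by $(r-1)$-sets. It has $r$ non-zero entries, and there are at most $n^{r-1}$ coordinates. Select $v_I$ when $F\times I\in Y^{j+1}$. By (10), if $v_I$ is in the group generated by the selected vectors, then $\psi_{j+1}(F\times I)=0$.

Apply Lemma 7 with $u=\beta n^r$. This is allowed, since $p'u\ge\beta Cn^{r-1}/k\ge2kn^{r-1}$. All but $\beta n^r$ of the vectors lie in the generated group, except with probability at most
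$$\exp(-\beta Cn^{r-1}/(8k))\le6^{-n}.$$
A union bound over at most $3^n$ faces $F$ proves (9).

*Step 3: the homomorphism.* Assume (8) and (9), and write $\psi=\psi_{k-1}$ and $N=N_{k-1}$. Consider (10) when $F$ is a ridge $\tau$. By (1), the terms of $\partial((\tau\times i)\times a)$ that contain $\tau$ are $\tau\times a-\tau\times i$. So $\psi(\tau\times i)$ takes the same value for all but $O(\beta n)$ directions $i$. Define $g(\tau)$ to be minus this value, and extend $g$ linearly.

Let $\sigma$ be any plaquette. Since $\beta$ is small, there is $i\notin D(\sigma)$ such that $t_i\sigma\notin N$ and $\psi(\tau\times i)=-g(\tau)$ for every ridge $\tau$ of $\sigma$. By (1),
$$0=\psi(\partial(\sigma\times i))=-\psi(\sigma)+g(\partial\sigma).$$
Boundaries of plaquettes generate the $(k-1)$-cycles of $Q$. Hence $g$ sends every cycle to its class.

*Step 4: thinness.* By the definition of $g$, each ridge in $S$ lies in at least $n/2$ plaquettes of $N$. Fix any ridge $\tau$. The other ridges of $\tau\times i$ are $t_i\tau$ and the faces $F\times i$, where $F$ is a $(k-2)$-face of $\tau$.

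If $t_i\tau\in S$, then $t_i(\tau\times i')\in N$ for at least $n/2-1$ values $i'\ne i$. By (8) there are at most $2\beta n^2$ such pairs $(i,i')$ in total. So $t_i\tau\in S$ for only $O(\beta n)$ values of $i$.

If $F\times i\in S$, then $F\times\{i,i'\}\in N$ for at least $n/2$ values $i'$. By (9) with $j=k-2$, this too happens for only $O(\beta n)$ values of $i$. For small $\beta$, it follows that $S$ is thin. ∎

Say that a set of ridges is *connected* if it forms a single cluster.

**Lemma 14.** *Let $C$ be sufficiently large and $p\ge C/n$. The expected number of thin, closed, connected sets of $s$ ridges is at most $fe^{-nps/3}$. If $p$ and $s$ are fixed, it is also at most $n^{O(1)}(2q^s)^n$.*

*Proof.* We use the following bound, proved for example in [16]. In a graph of maximum degree at most $\Delta$, at most $(e\Delta)^u$ subtrees consist of a given vertex and $u$ others.

Let $K$ be a connected set of size $s$, and choose a root in $K$. Starting from the root, we can cover $K$ by successively adding $u\le s-1$ plaquettes of $Y$, each containing a ridge already covered. There are $f$ choices of root, at most $(2ekn)^u$ choices for these plaquettes, and then at most $4^{ku}$ choices for $K$.

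If $K$ is thin, at least $ns/2$ plaquettes have exactly one ridge in $K$. If $K$ is also closed, all of them are absent. So the expectation is at most
$$f\sum_{u<s}(2ek4^knp)^u\,e^{-nps/2}\le fe^{-nps/3}.$$

For fixed $s$, any $s$ ridges lie in $sn-O(1)$ plaquettes containing exactly one of them. This gives the second bound. ∎

*Proof of Theorem 2.* Take $S$ from Lemma 13, with $S=\emptyset$ if the conclusion of that lemma fails. Suppose that the conclusion holds. For a plaquette $\sigma\in Y$ we have $g(\partial\sigma)=0$, so $S$ is closed.

Restricting cycles to $S$ induces a homomorphism $H_{k-1}(Y)\to\Lambda(S)$. It is onto, because each ridge of $S$ lies in a plaquette of $Q$ with no other ridge in $S$. To see that it is injective, suppose that a cycle $z$ agrees on $S$ with $\partial w$, for some chain $w$ in $Y$. Then the class of $z$ is $g(z-\partial w)=0$. Finally, $\Lambda(S)$ splits over the clusters, since each plaquette of $Y$ meets at most one cluster. This proves (a).

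Every cluster is thin, closed and connected. By Lemma 14,
$$\mathbb E|S|\le\sum_{s\ge1}sfe^{-nps/3}\le2fe^{-np/3}.$$
Also, the probability of a cluster with at least $3/p$ ridges is at most $2fe^{-n}=e^{-\Omega(n)}$. This proves (b).

For fixed $p$, apply the second bound in Lemma 14 to each $s$ with $m_p<s<3/p$. For these values $2q^s<1$, and (c) follows. ∎

## 7 Proofs of Theorems 3 and 4

We keep the set $S$ from Section 6, and work on the event that it is thin and satisfies Theorem 2. We shall use the following observation twice.

**Lemma 15.** *Let $K$ be a set of at most five ridges such that every plaquette of $Y$ has an even number of ridges in $K$. Then $K\subseteq S$.*

*Proof.* Suppose that $\tau\in K\setminus S$. By thinness, some plaquette $\sigma$ of $Q$ contains $\tau$, no ridge of $S$, and no other ridge of $K$. By Theorem 2(a), $\partial\sigma$ is an integer boundary in $Y$. Its coefficients on $K$ therefore have even sum. But that sum is $\pm1$. ∎

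### 7.1 Proof of Theorem 3

We may assume that $p_0<1$. At $p=p_0$ we have $m_p=1$, so whp every cluster is a single ridge. Being closed, such a ridge is isolated. Conversely, Lemma 15 puts every isolated ridge in $S$. Thus $S$ is the set of isolated ridges of $Y_{p_0}$, and restriction gives $H_{k-1}(Y_{p_0};\mathbb Z)\cong\mathbb Z^S$.

The expected number of plaquettes of $Q$ containing two isolated ridges is at most $n^{O(1)}(2(1-p_0)^2)^n=o(1)$, so whp there are none. Then each plaquette arriving after $p_0$ imposes either a trivial relation or the relation $\tau=0$, for the single ridge $\tau\in S$ that it contains. This proves (a).

A ridge is isolated with probability $\pi=q^{n-k+1}$, so
$$\mu:=\mathbb EX_p=\binom n{k-1}(2q)^{n-k+1}.$$
Joining ridges that share a plaquette of $Q$ gives a dependency graph for these events, with maximum degree at most $2kn$. Two adjacent ridges are both isolated with probability $\pi^2/q$. The Stein–Chen bound [10, Theorem 6.23], used as in [16], gives
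$$d_{TV}(X_p,\mathrm{Po}(\mu))\le\pi+2kn(\pi+\pi/q).\tag{11}$$

Take $p_0=0.3$. There $\mu\to\infty$, so whp $X_{p_0}>0$ by (11). The homology is non-zero whenever there is an isolated ridge, so (b) follows from (a).

For $p$ as in (c), we have $\mu\to e^{-x}/(k-1)!$. Part (c) now follows from (a) and (11). ∎

### 7.2 Proof of Theorem 4

If $p>1-2^{-1/5}$, then $m_p\le4$. By Theorem 2(c) and Lemma 6, whp every $\Lambda(K)$ is presented by a matrix whose minors are all $0$ or $\pm1$. The Smith normal form shows that such a group is free. This proves (a).

Now suppose that $2q^5>1$. Fix a set $I$ of $k-3$ directions, and five further directions labelled by $\mathbb Z/5$. For a vertex $v$, put
$$\tau_i=v\times(I\cup\{i,i+1\}),\qquad\sigma_i=v\times(I\cup\{i,i+1,i+2\})\qquad(i\in\mathbb Z/5).$$
Call $K_v=\{\tau_i:i\in\mathbb Z/5\}$ a *strip* if the plaquettes of $Y$ with a ridge in $K_v$ are exactly the five $\sigma_i$.

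The incidences are those of the five-triangle Möbius band. With suitable orientations, $\partial\sigma_i$ restricts on $K_v$ to $\tau_i+\tau_{i+1}$. So $\Lambda(K_v)\cong\mathbb Z/2$ for a strip. By Lemma 15, each strip is contained in a cluster of $S$.

Choose at least $2^n/(n+1)^k$ vertices at mutual distance more than $k$. No plaquette contains two of them, so the events that their sets $K_v$ are strips are independent. Each has probability at least $p^5q^{5n}$. By Chernoff's inequality, whp there are at least $n^{-O(1)}(2q^5)^n$ disjoint strips.

By Lemma 14, the expected number of ridges in clusters of size between 6 and $3/p$ is at most $n^{O(1)}(2q^6)^n$. This is exponentially smaller than the number of strips, and whp there are no larger clusters. By Markov's inequality, whp some strip is itself a cluster. Part (b) follows from Theorem 2(a). ∎

## 8 Concluding remarks

Theorem 1 is proved only over $\mathbb Q$, since Lemma 8 uses characteristic zero. Theorem 2 provides an integer giant once $np$ exceeds a large constant. We do not know whether every constant greater than $c_k$ would do, and we have not treated the critical value $c=c_k$.

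The lattice $\mathbb Z^n$ is tiled by copies of $Q$, and each of its ridges lies in about $2n$ plaquettes. It is natural to ask whether $k$-dimensional plaquette percolation on this lattice has its homological transition at $p\sim c_k/(2n)$ as $n\to\infty$.
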